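\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Bin}{\operatorname{Bin}}

\begin{document}

\title{Clique subdivisions in very dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine asymptotically how many edges must be deleted from $K_n$ to destroy all subdivisions of $K_t$, for large $t$ and every $t\le n\le t^2/25$. In many cases our answer is exact: for each $13\le r<t$, the largest $r$-partite Tur\'an graph with no subdivision of $K_t$ is an extremal graph. To our knowledge, sharp results for large $t$ were previously available only when $n<2t$. It follows that, among graphs of any fixed density above $0.92$, random graphs asymptotically minimise the order of the largest clique subdivision.
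\end{abstract}

\maketitle

\section{Introduction}

One of the oldest problems in extremal graph theory asks how many edges force a subdivision of a given clique. Write $\ex(n,TK_t)$ for the maximum number of edges in an $n$-vertex graph containing no subdivision of $K_t$. Dirac~\cite{Dirac60} showed that $\ex(n,TK_4)=2n-3$, and his conjecture that $\ex(n,TK_5)=3n-6$ was confirmed by Mader~\cite{Mader98}. The problem for general $t$ goes back to Erd\H{o}s and Hajnal~\cite{EH} and Mader~\cite{Mader67}.

Bollob\'as and Thomason~\cite{BT} and Koml\'os and Szemer\'edi~\cite{KS} proved that the average degree forcing a subdivision of $K_t$ has order $t^2$. The constant is unknown. It is at least $9/64$ by an example of {\L}uczak, and at most $10/23$ by a theorem of K\"uhn and Osthus~\cite{KO}; see also the survey of Montgomery~\cite{Mont}.

These upper bounds are vacuous when $n$ is a small multiple of $t^2$, or smaller still. The extremal graphs are then very dense, and the quantity of interest is the number of edges they miss. Cera, Di\'anez and M\'arquez~\cite{CDM} found it exactly for $n$ up to roughly $3t/2$, and Balbuena, Cera, Di\'anez and Garc\'ia-V\'azquez~\cite{BCDG} continued up to roughly $12t/7$. We know of no sharp result for large $t$ once $n\ge 2t$. For $n$ of order $t^2$, a natural benchmark is the theorem of Bollob\'as and Catlin~\cite{BC}: for fixed $p\in(0,1)$, the largest clique subdivision in $G(n,p)$ typically has $(1+o(1))\sqrt{2n/(1-p)}$ branch vertices.

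We solve the problem asymptotically for all $n\le t^2/25$, and exactly for a sequence of values of $n$ running through this range. Let $T_r(n)$ be the $r$-partite Tur\'an graph on $n$ vertices, and let $\tau(n,r)$ be its number of non-edges.

\begin{theorem}\label{thm:exact}
Let $t$ be sufficiently large, let $13\le r<t$, and put $N=t-1+\tau(t,r)$. Then
\[
\ex(N,TK_t)=e(T_r(N)).
\]
Moreover, every graph with $n\ge N$ vertices and more than $e(T_r(n))$ edges contains a subdivision of $K_t$.
\end{theorem}

As $r$ varies, $N$ ranges from $t$ to about $t^2/26$. To describe the answer for the other values of $n$, we allow the number of parts to be a real number $\rho>0$ by setting
\begin{equation}\label{eq:tau}
\tau(n,\rho)=\max_{s\in\mathbb Z,\ s\ge0}\left(sn-\binom{s+1}{2}\rho\right).
\end{equation}
This agrees with the previous definition when $\rho$ is an integer. For $n\ge t$, let $\rho(n,t)$ be the unique solution of $\tau(t,\rho)=n-t+1$, and put
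\[
m(n,t)=\tau\big(n,\rho(n,t)\big).
\]

\begin{theorem}\label{thm:main}
Let $t$ be sufficiently large and $t\le n\le t^2/25$. Then
\[
m(n,t)\le\binom n2-\ex(n,TK_t)\le m(n,t)+\frac{5n^4}{t^4}.
\]
Furthermore, the middle expression is $(1+o(1))\,m(n,t)$ as $t\to\infty$, uniformly in $n$. If also $n/t\to\infty$, then it is $(1+o(1))\,n^3/t^2$.
\end{theorem}

In particular, $\ex(n,TK_t)$ is determined up to an additive constant whenever $n=O(t)$. At the other end of the range, the last assertion shows that for fixed $p\in(0.92,1)$, every $n$-vertex graph of density $p$ contains a clique subdivision with $(1-o(1))\sqrt{2n/(1-p)}$ branch vertices, matching $G(n,p)$.

Our results fall short of a complete solution: they do not determine $\ex(n,TK_t)$ for $n>t^2/25$, and they leave open whether $9/64$ is the correct constant for sparse graphs. The range of Theorem~\ref{thm:main} is, however, best possible up to the value of the constant $25$, as we explain in Section~\ref{sec:remarks}.

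\section{Preliminaries}

\noindent\textbf{Notation.} Throughout, $H$ denotes the complement of the graph $G$ in which we seek a subdivision. For $S\subseteq V(H)$ we write $e(S)$ for the number of edges of $H[S]$. We write $N_H(v)$ and $d(v)$ for the neighbourhood and degree of $v$ in $H$, and $\Delta(H)$ for the maximum degree. For $B\subseteq V(H)$, let $a(B)$ be the maximum, over $v\notin B$, of the number of edges of $H[B]$ with an endpoint in $N_H(v)$. Finally, $x_+=\max\{x,0\}$.

We use Chernoff's inequality in the following form (see, e.g., \cite{AS}).

\begin{proposition}\label{prop:chernoff}
If $X$ is a binomial random variable with mean $\mu$ and $0<\gamma\le1$, then $\mathbb P(|X-\mu|\ge\gamma\mu)\le2e^{-\gamma^2\mu/3}$.
\end{proposition}

A subdivision of $K_t$ spends at least one further vertex on each non-adjacent pair of branch vertices. Hence, in an $n$-vertex graph, its set $B$ of branch vertices satisfies
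\begin{equation}\label{eq:space}
e(B)\le n-t.
\end{equation}
This obstruction is classical~\cite{BC,EF}, and Fox and Wei~\cite{FW} used the fact that it is nearly the only one when $H$ has small maximum degree. We need the following exact converse.

\begin{lemma}\label{lem:routing}
Let $G$ be an $n$-vertex graph with complement $H$, and let $B$ be a set of $t<n$ vertices such that
\[
e(B)\le n-t\qquad\text{and}\qquad \min\{a(B),e(B)\}+2\Delta(H)\le n-t.
\]
Then $G$ contains a subdivision of $K_t$ with branch set $B$.
\end{lemma}

\begin{proof}
Join an edge $xy$ of $H[B]$ to a vertex $v\notin B$ if $v$ is adjacent in $G$ to both $x$ and $y$. It suffices to find a matching in this bipartite graph which covers $E(H[B])$, so we verify Hall's condition for a non-empty set $F\subseteq E(H[B])$.

A single edge already has at least $n-t-2\Delta(H)$ neighbours, so we may assume that $|F|>n-t-2\Delta(H)\ge\min\{a(B),e(B)\}$. As $|F|\le e(B)$, this gives $|F|>a(B)$. Every vertex outside $B$ is then joined to some member of $F$, so $F$ has $n-t\ge|F|$ neighbours.
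\end{proof}

\subsection{The threshold function}

Passing from $s-1$ to $s$ changes the expression in~\eqref{eq:tau} by $n-s\rho$, so the maximum is attained at $s=\lfloor n/\rho\rfloor$. Writing $n=s\rho+b$ with $0\le b<\rho$, we obtain
\begin{equation}\label{eq:formula}
\tau(n,\rho)=\binom s2\rho+sb=\frac{n^2}{2\rho}-\frac n2+\frac{b(\rho-b)}{2\rho},
\end{equation}
where the last term lies between $0$ and $\rho/8$. For an integer $\rho$, the middle expression counts the non-edges of $T_\rho(n)$, as claimed in the introduction. On $(0,t]$, the function $\tau(t,\cdot)$ decreases strictly and continuously from $\infty$ to $0$, and it vanishes afterwards. Thus $\rho(n,t)$ is well defined and smaller than $t$.

The next lemma collects the estimates that we need.

\begin{lemma}\label{lem:parameters}
Let $t\le n\le t^2/25$, and put $\rho=\rho(n,t)$, $j=\lfloor t/\rho\rfloor$ and $D=\lfloor n/\rho\rfloor$, so that $1\le j\le D$. Then the following hold.
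\begin{enumerate}[(a)]
\item $\rho\ge t^2/(2n)\ge25/2$.
\item $\binom{j+1}2\rho$ is an integer, and $\binom{j+1}2\rho\le n+1<\binom{j+2}2\rho$. In particular, $D+1\le\binom{j+2}2$.
\item $n-t+1\ge(j-1)t/2$.
\item If $n\le5t/4$, then $m(n,t)=2(n-t)+1$.
\item If $n>t$ and $i=\max\{1,j-1\}$, then
\[
m(n,t)-m(n-1,t)\le\left(1+\frac{(i+2)(i+3)}{2i(i+1)}\right)D\le4D.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $t\ge25$. By~\eqref{eq:formula} we have $n+1=t+\tau(t,\rho)\ge t^2/(2\rho)+t/2$, which gives (a). Parts (b) and (c) follow from the identity
\[
n+1=(j+1)t-\binom{j+1}2\rho
\]
together with $j\rho\le t<(j+1)\rho$.

For (d), the number $\rho_0=2t-n-1$ satisfies $\rho_0\le t\le n\le2\rho_0$. Hence $\tau(t,\rho_0)=t-\rho_0=n-t+1$, so $\rho=\rho_0$ and $m(n,t)=n-\rho_0=2(n-t)+1$.

For (e), let $\rho'=\rho(n-1,t)>\rho$ and $j'=\lfloor t/\rho'\rfloor\ge1$. Taking $s=j'$ in the definition of $\tau(t,\rho)$ gives
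\[
n-t+1\ge j't-\binom{j'+1}2\rho=n-t+\binom{j'+1}2(\rho'-\rho),
\]
so $\rho'-\rho\le1/\binom{j'+1}2$. Consequently
\[
\frac t\rho<(j'+1)\frac{\rho'}{\rho}\le j'+1+\frac{2}{j'\rho}<j'+2,
\]
and therefore $j'\ge i$. Taking $s=D$ in the definition of $\tau(n-1,\rho')$, we get
\[
m(n-1,t)\ge m(n,t)-D-\binom{D+1}2(\rho'-\rho)\ge m(n,t)-D-\frac{D(D+1)}{i(i+1)}.
\]
The claim follows, since $D+1\le\binom{i+3}2$ by (b).
\end{proof}

\section{Sparse branch sets}

In this section we prove Lemma~\ref{lem:branch}, which supplies a set $B$ as in Lemma~\ref{lem:routing} whenever $H$ has few edges and no vertex of large degree. The two requirements on $B$ call for different methods. A uniformly random set meets every neighbourhood in few vertices, but on average it spans slightly too many edges. A greedily chosen set spans few enough edges, but it may lie inside a single neighbourhood. We combine the two by tracking the quantity
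\[
w_J(S)=\frac{J|S|-e(S)}{\binom{J+1}2},
\]
defined for integers $J\ge1$. For instance, $w_J(S)=r$ if $H[S]$ is a disjoint union of $r$ cliques, each of order $J$ or $J+1$.

We start with the greedy step. It is a version, for a real number of parts, of Dirac's extension of Tur\'an's theorem~\cite{Dirac63}.

\begin{lemma}\label{lem:peeling}
Let $t$ be an integer with $t>\rho>0$, and let $S\subseteq V(H)$ satisfy $|S|\ge t$ and $w_J(S)>\rho$. Then there are a set $B\subseteq S$ of size $t$ and an integer $0\le s\le J$ such that
\[
e(B)<\tau(t,\rho),\qquad e(B)\le st-\binom{s+1}2\rho,
\]
and either $s=J$ or $\Delta(H[B])\le s$.
\end{lemma}

\begin{proof}
Put $R=w_J(S)$. Starting from $(U,s)=(S,J)$, we maintain the inequality
\begin{equation}\label{eq:invariant}
s|U|-e(U)\ge\binom{s+1}2R.
\end{equation}
Suppose that $|U|>t$. If $H[U]$ has a vertex of degree at least $s$, we delete it from $U$, which preserves~\eqref{eq:invariant}. Otherwise $s\ge1$ and $2e(U)\le(s-1)|U|$. This rearranges to the first inequality in
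\[
(s-1)|U|-e(U)\ge\frac{s-1}{s+1}\big(s|U|-e(U)\big)\ge\binom s2R,
\]
so we may replace $s$ by $s-1$. From the first such replacement onwards, we have $\Delta(H[U])\le s$.

The process ends with a set $B$ of size $t$ satisfying $e(B)\le st-\binom{s+1}2R$. If $s\ge1$, this is smaller than $\tau(t,\rho)$ because $R>\rho$. If $s=0$, then $e(B)=0<t-\rho\le\tau(t,\rho)$.
\end{proof}

The random step passes to a well-spread set at almost no cost in $w$. Its proof adapts the random ordering argument for the Caro--Wei bound (see~\cite{AS}).

\begin{lemma}\label{lem:sampling}
Let $H$ have $n$ vertices and maximum degree at most $\Delta_0\in\mathbb N$. Let $1\le J\le D\le n$ be integers, let $p\in(0,1)$ and $A>0$, and put
\[
\delta=\max\big\{\mathbb P(\Bin(D-1,p)<J),\ \mathbb P(\Bin(\Delta_0,p)>A)\big\}.
\]
Then there is a set $S\subseteq V(H)$ such that every vertex has at most $A$ neighbours in $S$, and
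\[
w_J(S)\ge w_D(V(H))-3n^3\delta.
\]
\end{lemma}

\begin{proof}
We may assume that the right-hand side is positive, as otherwise $S=\varnothing$ works. Give the vertices independent labels $x_v$, uniform in $[0,1]$. Let $b_v$ be the number of neighbours of $v$ with a smaller label, and define
\[
S=\{v:x_v\le p\text{ and }b_v<J\},\qquad X=\sum_{v\in S}(J-b_v).
\]
Counting each edge of $H[S]$ at its endpoint with the larger label shows that $J|S|-e(S)\ge X$. Moreover $\mathbb EX=\sum_v\psi(d(v))$, where
\[
\psi(d)=\int_0^p\mathbb E\big(J-\Bin(d,x)\big)_+\,dx.
\]

The sequence $\psi$ is convex. Indeed, with $g(k)=(J-k)_+$ and $Y\sim\Bin(d,x)$, the second difference of the integrand in $d$ equals $x^2\,\mathbb E[g(Y+2)-2g(Y+1)+g(Y)]\ge0$. Hence, for every integer $d\ge0$,
\begin{equation}\label{eq:secant}
\psi(d)\ge\psi(D)+(D-d)\big(\psi(D-1)-\psi(D)\big).
\end{equation}

Put $K=\binom{J+1}2$, and let $d\in\{D-1,D\}$. We have $\int_0^1\mathbb P(\Bin(d,x)=k)\,dx=1/(d+1)$ for $0\le k\le d$. As $d\ge J-1$, the integrand of $\psi(d)$ therefore has integral $K/(d+1)$ over $[0,1]$. On $[p,1]$ it is at most $J\delta$, so
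\[
0\le \frac K{d+1}-\psi(d)\le J\delta.
\]
Substituting into~\eqref{eq:secant}, we find that for all $0\le d\le n$,
\[
\psi(d)\ge K\,\frac{2D-d}{D(D+1)}-(n+1)J\delta.
\]
Summing over the vertices gives $\mathbb EX\ge Kw_D(V(H))-2n^3\delta$.

Let $\mathcal E$ be the event that every vertex has at most $A$ neighbours with label at most $p$. It fails with probability at most $n\delta$, and $0\le X\le n^2$ always. Thus $\mathbb E[X\mathbf 1_{\mathcal E}]\ge Kw_D(V(H))-3n^3\delta>0$. Some outcome in $\mathcal E$ has $X$ at least this large, and the corresponding set $S$ is as required.
\end{proof}

We now combine the two steps.

\begin{lemma}\label{lem:branch}
Let $t$ be sufficiently large and $5t/4<n\le t^2/25$. Suppose that $H$ is an $n$-vertex graph with
\[
e(H)<m(n,t)\qquad\text{and}\qquad\Delta(H)<m(n,t)-m(n-1,t).
\]
Then there is a set $B$ of $t$ vertices with $e(B)\le n-t$ and $\min\{a(B),e(B)\}+2\Delta(H)\le n-t$.
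\end{lemma}

\begin{proof}
Let $\rho,j,D$ be as in Lemma~\ref{lem:parameters}, and write $\Delta=\Delta(H)$. By part (b) of that lemma, $m(n,t)=Dn-\binom{D+1}2\rho$ is an integer multiple of $1/\binom{j+1}2$. Therefore
\begin{equation}\label{eq:gap}
w_D(V(H))-\rho=\frac{m(n,t)-e(H)}{\binom{D+1}2}\ge\frac1{\binom{j+1}2\binom{D+1}2}\ge n^{-4}.
\end{equation}
Recall also that $\tau(t,\rho)=n-t+1$, so any set $B$ given by Lemma~\ref{lem:peeling} has $e(B)\le n-t$. We consider two cases, according to the size of $j$.

\medskip
\noindent\textbf{Case I: $j\le t^{1/4}$.}
Apply Lemma~\ref{lem:peeling} with $S=V(H)$ and $J=D$ to obtain $B$. By Lemma~\ref{lem:parameters}(b) and (e), we have $\Delta<4D<12j^2$. Since $a(B)\le\Delta^2$,
\[
a(B)+2\Delta\le168j^4\le168jt^{3/4}\le jt/8\le n-t.
\]
The last inequality follows from $n>5t/4$ if $j\le2$, and from Lemma~\ref{lem:parameters}(c) if $j\ge3$.

\medskip
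\noindent\textbf{Case II: $j>t^{1/4}$.}
Here $j\to\infty$ as $t\to\infty$, and Lemma~\ref{lem:parameters} gives, uniformly in $n$,
\begin{equation}\label{eq:asymptotics}
D=\left(\tfrac12+o(1)\right)j^2,\qquad
\Delta\le\left(\tfrac32+o(1)\right)D,\qquad
n-t=\left(\tfrac12+o(1)\right)\rho j^2.
\end{equation}
Apply Lemma~\ref{lem:sampling} with
\[
J=2j+1,\qquad p=2.05\,j/D,\qquad\Delta_0=\lfloor1.505D\rfloor,\qquad A=3.1j.
\]
The two binomial variables in that lemma have means $(2.05+o(1))j$ and $(3.08525+o(1))j$, so $\delta\le e^{-\Omega(j)}$ by Proposition~\ref{prop:chernoff}. As $j>n^{1/8}$, we have $3n^3\delta<n^{-4}$. By~\eqref{eq:gap}, we obtain a set $S$ with $w_J(S)>\rho$ in which every vertex of $H$ has at most $3.1j$ neighbours. In particular,
\[
|S|>\frac1J\binom{J+1}2\rho=(j+1)\rho>t.
\]
Let $B\subseteq S$ and $s$ be given by Lemma~\ref{lem:peeling}. Since $\rho\ge25/2$, it follows from~\eqref{eq:asymptotics} that $2\Delta\le(0.12+o(1))\rho j^2$.

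If $s\ge3j/2$, then using $t<(j+1)\rho$ we get
\[
e(B)\le\rho s\left(j+1-\frac s2\right)\le(0.375+o(1))\rho j^2,
\]
because the middle expression is decreasing in $s$ for $s\ge j+1$. If instead $s<3j/2$, then $s\ne J$, so $\Delta(H[B])\le s$ and
\[
a(B)\le3.1j\cdot s\le4.65j^2\le0.372\rho j^2.
\]
Either way, $\min\{a(B),e(B)\}+2\Delta\le(0.495+o(1))\rho j^2$, which is less than $n-t$ by~\eqref{eq:asymptotics}.
\end{proof}

\section{The extremal number}

We now have everything needed for Theorems~\ref{thm:exact} and~\ref{thm:main}. Throughout this section, $t$ is sufficiently large.

\subsection{Finding the subdivision}

\begin{lemma}\label{lem:upper}
Let $t\le n\le t^2/25$. If $G$ is an $n$-vertex graph whose complement $H$ has fewer than $m(n,t)$ edges, then $G$ contains a subdivision of $K_t$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=t$, then $m(n,t)=1$ and $G$ is complete, so let $n>t$. If some vertex has degree at least $m(n,t)-m(n-1,t)$ in $H$, we delete it and apply the induction hypothesis. We may therefore assume that
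\[
\Delta(H)<m(n,t)-m(n-1,t).
\]
If $n>5t/4$, then Lemmas~\ref{lem:branch} and~\ref{lem:routing} give the subdivision.

If $n\le5t/4$, then by Lemma~\ref{lem:parameters}(d) the edges of $H$ form a matching of size at most $2(n-t)$. Choose a set $Z$ of $n-t$ vertices which meets as many of them as possible, and put $B=V(H)\setminus Z$. Then $e(B)\le|Z|$. As $H$ is a matching, both endpoints of each edge of $H[B]$ are adjacent in $G$ to all of $Z$. Assigning distinct vertices of $Z$ to these edges gives the subdivision.
\end{proof}

\subsection{Graphs without a subdivision}

\begin{lemma}\label{lem:turan}
If $r\le\rho(n,t)$ is a positive integer, then $T_r(n)$ contains no subdivision of $K_t$.
\end{lemma}

\begin{proof}
For all integers $x,s\ge0$ we have $\binom x2\ge sx-\binom{s+1}2$, since the difference is $(x-s)(x-s-1)/2$. Summing over the $r$ parts shows that every set of $t$ vertices contains at least $\tau(t,r)$ non-adjacent pairs. As $\tau(t,r)\ge\tau(t,\rho(n,t))=n-t+1$, no such set satisfies~\eqref{eq:space}.
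\end{proof}

When $\rho(n,t)$ is small, rounding it to an integer is too wasteful, and we use a random graph instead.

\begin{lemma}\label{lem:random}
Let $t\le n\le t^2/25$, and suppose that $\rho=\rho(n,t)<\sqrt t$. Then some $n$-vertex graph with $(1+o(1))\,m(n,t)$ non-edges contains no subdivision of $K_t$.
\end{lemma}

\begin{proof}
Let $H$ be the binomial random graph on $n$ vertices with edge probability $(1+t^{-1/8})/\rho$. Since $25/2\le\rho<\sqrt t$, formula~\eqref{eq:formula} gives
\[
n-t+1=\tau(t,\rho)\le\frac{t^2}{2\rho}-\frac t2+\frac\rho8\le\frac1\rho\binom t2.
\]
By Proposition~\ref{prop:chernoff}, a fixed set of $t$ vertices satisfies~\eqref{eq:space} with probability at most
\[
\exp\big(-\Omega(t^{-1/4}\cdot t^2/\rho)\big)\le\exp\big(-\Omega(t^{5/4})\big).
\]
There are at most $n^t\le t^{2t}$ such sets, so with high probability none of them satisfies~\eqref{eq:space}. Also with high probability, $e(H)=(1+o(1))n^2/(2\rho)$, and this is $(1+o(1))\,m(n,t)$ by~\eqref{eq:formula}. The complement of $H$ is the required graph.
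\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\rho=\rho(n,t)$, $m=m(n,t)$ and $M=\binom n2-\ex(n,TK_t)$. Lemma~\ref{lem:upper} gives $M\ge m$.

Put $r=\lfloor\rho\rfloor$ and $k=\lfloor n/r\rfloor$. By Lemma~\ref{lem:parameters}(a), we have $r\ge0.92\rho\ge0.46\,t^2/n$. Lemma~\ref{lem:turan} now yields
\begin{equation}\label{eq:rounding}
M\le\tau(n,r)=kn-\binom{k+1}2r\le m+\binom{k+1}2\le m+\frac{n^2}{r^2}\le m+\frac{5n^4}{t^4}.
\end{equation}

Next we show that $M=(1+o(1))m$. If $\rho<\sqrt t$, this follows from Lemma~\ref{lem:random}. If $\sqrt t\le\rho\le t/2$, then $m\ge n^2/(4\rho)$ by~\eqref{eq:formula}, so~\eqref{eq:rounding} gives $M/m\le1+4\rho/r^2=1+o(1)$. If $\rho>t/2$, then $\lfloor t/\rho\rfloor=1$, so $\rho$ is an integer by Lemma~\ref{lem:parameters}(b), and $M\le\tau(n,r)=m$.

Finally, suppose that $n/t\to\infty$. By~\eqref{eq:formula} we have $n=t^2/(2\rho)+O(t)$ and $m=n^2/(2\rho)+O(n)$. Hence $1/(2\rho)=(1+o(1))\,n/t^2$ and $m=(1+o(1))\,n^3/t^2$.
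\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
As $13\le r<t$, we have $\tau(t,r)\ge1$, and~\eqref{eq:formula} gives $t\le N\le t^2/26+t\le t^2/25$. By the definition of $N$, we have $\rho(N,t)=r$ and $m(N,t)=\tau(N,r)$. Lemmas~\ref{lem:upper} and~\ref{lem:turan} therefore show that $\ex(N,TK_t)=e(T_r(N))$.

Now let $G$ have $n\ge N$ vertices and more than $e(T_r(n))$ edges. Its complement $H$ has fewer than $\tau(n,r)$ edges, so $w_J(V(H))>r$ for $J=\lfloor n/r\rfloor$. Lemma~\ref{lem:peeling}, applied with $N$ in place of $t$, gives $N$ vertices spanning fewer than $\tau(N,r)$ edges of $H$. They span more than $e(T_r(N))$ edges of $G$, and hence contain a subdivision of $K_t$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The subdivisions we construct use only paths of length at most two. Both theorems therefore remain true if one forbids just the subdivisions of this kind.

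The constant $25$ is an artefact of the proof of Lemma~\ref{lem:branch}, but it cannot be replaced by anything smaller than $4$. This is shown by {\L}uczak's example (see~\cite{KO}). In a random balanced bipartite graph with fixed edge probability $p\ge1/2$ and $O(t^2)$ vertices, a subdivision of $K_t$ needs at least $(3/2-p-o(1))t^2/2$ vertices, since non-adjacent branch vertices on opposite sides require two subdividing vertices. For $n=ct^2$ with $1/4<c<1/2$, this gives graphs of density $3/4-c-o(1)$ with no subdivision of $K_t$, whereas the formula in Theorem~\ref{thm:main} would predict the smaller density $1-2c$.

We expect that nothing goes wrong before this point.

\begin{conjecture}
If $n/t\to\infty$ and $n\le t^2/4$, then $\ex(n,TK_t)=\binom n2-(1+o(1))\,n^3/t^2$.
\end{conjecture}

This would imply that every $n$-vertex graph with at least $n^2/4$ edges contains a clique subdivision with $(2-o(1))\sqrt n$ branch vertices.

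\end{document}
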